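\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\begin{document}

\begin{frontmatter}
\title{Existence, Uniqueness and Inelastic Collisions of Pulses in the Zero-Spacing GOY Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the lattice equation $\dot w_n=w_{n-1}w_{n-2}-w_{n+1}w_{n+2}$, which is the zero-spacing limit of the GOY shell model. Andersen, Bohr, Jensen, Nielsen and Olesen found travelling pulses in it numerically and suggested that it may be integrable. We prove that a non-negative pulse exists and is unique up to translation and scaling. It is even, analytic and strictly log-concave. We obtain its super exponential tail, governed by the golden mean, including the prefactor. We then show that the model is not integrable in the usual sense. It has exactly five local conservation laws, and two pulses of nearly equal speed cannot collide elastically. No numerical input is used.
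\end{abstract}
\end{frontmatter}

Bursts in shell models of turbulence move through the shells as coherent pulses. To isolate this motion, Andersen {\em et al.} \cite{ABJNO} let the shell ratio $r$ of the GOY model tend to one while conserving helicity. In simulations of the resulting lattice they saw pulses whose speed is proportional to their height and which pass through each other with no visible change. A heuristic argument gave a tail $\exp(-\mathrm{const}\,\sigma^n)$, where $\sigma=(1+\sqrt5)/2$. The collisions led them to propose that the lattice might be exactly integrable.

As far as we know, neither the existence of these pulses nor the nature of their collisions has been settled since. For $r=2$, Kim \cite{Kim} has recently constructed an accelerating burst, which blows up in finite time, by a computer-assisted proof. The zero-spacing equation also occurs as a symmetrised Lorenz '96 system, for which Kerin and Engler \cite{KE} solved the rings of four and six sites. It belongs to the class in which Garifullin, Yamilov and Levi \cite{GYL} found all equations with a nine-point symmetry, and it fails their test. That test concerns symmetries of one order and does not determine the conservation laws.

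The closest results on pulses are for chains of beads. Solitary waves exist there by a variational argument \cite{FW}, and an integral form of the wave equation gives a doubly exponential bound on their tails \cite{EP,SK}. Their collisions are found numerically to be slightly inelastic \cite{AP}. We borrow the integral form, but we have no variational principle for the present lattice. Its place is taken by the convexity of minus the logarithm of the profile.

Section \ref{sec:model} introduces the model and the pulse equation. A pulse is constructed in Section \ref{sec:exist} and shown to be the only one in Section \ref{sec:unique}. Its tail is found in Section \ref{sec:tail}. The last two sections before the conclusions address integrability, first through the conservation laws (Section \ref{sec:laws}) and then through the collision of two pulses (Section \ref{sec:coll}).

\section{The zero-spacing limit}
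\label{sec:model}

In the variables $w_n=k_{n-1}u_n$, the inviscid and unforced GOY model with conserved helicity is
\[
\dot w_n^*=-i\left(r^{-2}w_{n+1}w_{n+2}-(1-r^{-1})w_{n-1}w_{n+1}-r\,w_{n-1}w_{n-2}\right).
\]
Setting $r=1$ and restricting to imaginary fields gives the real equation of \cite{ABJNO},
\begin{equation}
\dot w_n=f_n(w):=w_{n-1}w_{n-2}-w_{n+1}w_{n+2},\qquad n\in\mathbb Z .
\label{lat}
\end{equation}
Here $f_n$ is a difference of two terms three sites apart. Moreover
\begin{equation}
w_nf_n=\Pi_{n-1}-\Pi_{n+1},\qquad \Pi_n=w_{n-1}w_nw_{n+1}.
\label{flux}
\end{equation}
There are therefore five conserved sums,
\begin{equation}
\sum_{n\equiv j\ (3)}w_n\quad(j=0,1,2),\qquad \sum_{n\equiv j\ (2)}w_n^2\quad(j=0,1).
\label{five}
\end{equation}
The sum and difference of the last two are the energy and the helicity.

By a {\em pulse} of speed $v\ne0$ we mean a non-zero solution $w_n=U(n-vt)$ with $U\ge0$, $U\in C^1$ and $U(\pm\infty)=0$. Neither symmetry nor a rate of decay is assumed.

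\begin{Theorem}
\label{thm:pulse}
There is a function $W$ such that the pulses of (\ref{lat}) are exactly
\[
w_n(t)=v\,W(n-x_0-vt),\qquad v>0,\quad x_0\in\mathbb R .
\]
It is positive, even and real analytic, and $\log W$ is strictly concave.
\end{Theorem}

In particular, speed and height are exactly proportional, with ratio $1/W(0)$. The value measured in \cite{ABJNO} is $2$.

Inserting $U(n-vt)$ in (\ref{lat}) and integrating once gives $vU=\mathcal TU$, where
\[
\mathcal TU(x)=\int_{x-3/2}^{x+3/2}U(y-\tfrac12)\,U(y+\tfrac12)\,dy .
\]
The constant of integration vanishes because $U(\pm\infty)=0$. Hence $v>0$, and $V=U/v$ solves
\begin{equation}
V=\mathcal TV .
\label{fix}
\end{equation}
Conversely, every non-zero, non-negative solution of (\ref{fix}) that tends to zero gives pulses. Below, $C$ and $c$ denote positive constants that may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$.

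\begin{Lemma}
\label{lem:decay}
A continuous solution $V\ge0$ of (\ref{fix}) with $V\not\equiv0$ and $V(\pm\infty)=0$ is smooth and positive, and $V(x)\le C\exp(-c\,\sigma^{|x|})$.
\end{Lemma}

{\em Proof.} Smoothness follows by iterating (\ref{fix}). The integrand is positive at some point. If it is positive on $[a,b]$, then $V>0$ on $[a-\frac32,b+\frac32]$, so the integrand is positive on $[a-1,b+1]$. Hence $V>0$ everywhere.

The function $N(x)=3\sup_{y\ge x}V(y)$ satisfies $N(x)\le N(x-1)N(x-2)$. If $N(x_0)\le e^{-1}$, induction with $\sigma^2=\sigma+1$ gives $N(x_0+n)\le\exp(-\sigma^{n-1})$. The left tail is treated in the same way. $\Box$

\section{Existence of a pulse}
\label{sec:exist}

Let $\mathcal C$ be the set of even convex functions $\zeta$ on $\mathbb R$ with
\begin{equation}
\zeta(0)=0,\qquad \zeta(x)\le(2\cdot4^{|x|}-1)\log6,\qquad \zeta(8)\ge\log\tfrac32 .
\label{class}
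\end{equation}
This set is convex and contains $|x|$. Its members are non-negative and uniformly Lipschitz on bounded intervals, so it is compact for locally uniform convergence. The last condition in (\ref{class}) excludes the constant solution of (\ref{fix}).

For $\zeta\in\mathcal C$ put
\[
U=e^{-\zeta},\qquad P(y)=U(y-\tfrac12)U(y+\tfrac12),\qquad \tilde U=e^{-\tilde\zeta}=\frac{\mathcal TU}{\mathcal TU(0)} .
\]
The map $\zeta\mapsto\tilde\zeta$ is continuous. We show that it preserves $\mathcal C$. The function $P$ is even, log-concave and at most $1$. A convolution of log-concave functions is log-concave \cite{Pre}, so $\tilde\zeta$ is even and convex, and $\tilde\zeta(0)=0$.

{\em The upper bound.} For $0\le x\le\frac32$ the window of integration contains $[0,\frac32]$. Hence $\tilde U(x)\ge\frac12$, which is enough. For $x\ge\frac32$ we have
\[
\mathcal TU(x)\ge\tfrac12P(x-1)\ge\tfrac12U(x-\tfrac12)^2,\qquad \mathcal TU(0)\le3 .
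\]
Thus $\tilde\zeta(x)\le2\zeta(x-\frac12)+\log6\le(2\cdot4^x-1)\log6$.

{\em The lower bound.} Let $g(u)=\log P(\frac32)-\log P(8+u)$ for $|u|\le\frac32$. This function is convex and non-negative. By convexity of $\zeta$,
\[
g(0)\ge2\zeta(8)-\zeta(1)-\zeta(2)\ge\tfrac32\zeta(8).
\]
For $a,b\ge0$ one has $e^{-a}+e^{-b}\le1+e^{-a-b}$. It follows that
\[
e^{-g(u)}+e^{-g(-u)}\le1+e^{-2g(0)}\le1+U(8)^3 .
\]
Since $\mathcal TU(0)\ge3P(\frac32)$, we obtain
\[
\tilde U(8)\le\frac13\int_{-3/2}^{3/2}e^{-g(u)}du\le\frac12\left(1+\frac8{27}\right)<\frac23 .
\]

By the Schauder--Tychonoff theorem the map has a fixed point $U$. Then $W=U/\mathcal TU(0)$ solves (\ref{fix}). It is even and log-concave, and it tends to zero because $U(8)<U(0)$.

From now on we write
\[
\zeta=-\log W,\qquad q=\zeta',\qquad P(y)=W(y-\tfrac12)W(y+\tfrac12).
\]
The function $q$ is odd and non-decreasing. Convexity, (\ref{class}) and Lemma \ref{lem:decay} give
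\begin{equation}
|q(x)|\le C4^{|x|},\qquad q(x)\to\pm\infty\quad\text{as }x\to\pm\infty .
\label{qcrude}
\end{equation}
The curve $t\mapsto(W(n-t))_n$ solves a differential equation in $\ell^\infty$ with a polynomial vector field. Hence $W$ is real analytic.

\section{Uniqueness of the pulse}
\label{sec:unique}

Let $V$ be any solution as in Lemma \ref{lem:decay}. We use the sliding method \cite{BN}, applied to the logarithmic derivatives of the profiles and not to the profiles themselves. Define
\[
E_s(x)=V'(x)+q(x+s)V(x)=W(x+s)\,\frac{d}{dx}\frac{V(x)}{W(x+s)} .
\]
Each $E_s$ is bounded, by Lemma \ref{lem:decay} and (\ref{qcrude}). Also, $E_s$ is non-decreasing in $s$.

\subsection{A linear equation with a positive kernel}

For the moment let $W$, $P$ and $q$ stand for their translates by $s$, and write $E=E_s$. Put
\[
a=x-\tfrac32,\quad b=x+\tfrac32,\quad Q(y)=V(y-\tfrac12)V(y+\tfrac12),\quad \rho=Q/P .
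\]
Then $V(x)=\int_a^bQ$ and $V'(x)=Q(b)-Q(a)$, and similarly for $W$. Therefore
\begin{align*}
W(x)E(x)&=\int_a^bP(y)\Big[P(b)\big(\rho(b)-\rho(y)\big)+P(a)\big(\rho(y)-\rho(a)\big)\Big]dy\\
&=\int_a^b\rho'(\tau)\Big[P(b)\int_a^\tau P+P(a)\int_\tau^bP\Big]d\tau .
\end{align*}
The product rule expresses $P\rho'$ in terms of $E$, and we arrive at
\begin{equation}
E(x)=\int_a^bK(x,\tau)\Big[V(\tau+\tfrac12)E(\tau-\tfrac12)+V(\tau-\tfrac12)E(\tau+\tfrac12)\Big]d\tau ,
\label{lin}
\end{equation}
where
\[
K(x,\tau)=\frac{P(b)\int_a^\tau P+P(a)\int_\tau^bP}{P(\tau)\int_a^bP}.
\]

We claim that
\begin{equation}
0<K\le1 .
\label{K}
\end{equation}
Log-concavity of $P$ gives
\begin{align*}
P(b)P(y)&\le P(\tau)P(y+b-\tau)\qquad(a\le y\le\tau),\\
P(a)P(y)&\le P(\tau)P(y+a-\tau)\qquad(\tau\le y\le b).
\end{align*}
The shifted arguments fill $[a+b-\tau,b]$ and $[a,a+b-\tau]$ respectively. Integrating and adding proves (\ref{K}). This bound is a form of Efron's monotonicity property of log-concave densities \cite{Efr}.

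\subsection{Sliding}

Choose $R$ so that $V(x)\le\frac1{12}$ for $|x|\ge R-2$. Equations (\ref{lin}) and (\ref{K}) have two consequences, valid for every $s$.

\begin{enumerate}
\item[(i)] {\em If $E_s\ge0$ on $[-R,R]$, then $E_s\ge0$ everywhere.} Let $N$ be the supremum of the negative part of $E_s$. For $|x|>R$, (\ref{lin}) gives $E_s(x)\ge-3\cdot2\cdot\frac1{12}N$. So $N\le N/2$, and $N=0$.
\item[(ii)] {\em If $E_s\ge0$ and $E_s$ has a zero, then $E_s\equiv0$.} By (\ref{lin}), a zero at $x$ forces $E_s=0$ on $[x-2,x+2]$, and this can be repeated.
\end{enumerate}

By (\ref{qcrude}), $E_s>0$ on $[-R,R]$ for large $s$, while $E_s(0)<0$ for large negative $s$. By (i) there is thus a smallest $s_*$ with $E_{s_*}\ge0$ on $\mathbb R$.

Suppose that $E_{s_*}\not\equiv0$. By (ii) it is positive on $[-R,R]$. The same is then true for slightly smaller $s$, and (i) contradicts the choice of $s_*$. Hence $E_{s_*}\equiv0$, which means that $V$ is a constant multiple of $W(\cdot+s_*)$. Since $\mathcal T$ is quadratic, the constant is $1$.

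Finally, take $V=W$ and $s>0$. Then $E_s=(q(x+s)-q(x))W(x)$ is non-negative and not identically zero. By (ii) it is positive, so $q$ is strictly increasing. This completes the proof of Theorem \ref{thm:pulse}.

\section{Asymptotics of the pulse}
\label{sec:tail}

\begin{Theorem}
\label{thm:tail}
There is a positive, convex $C^1$ function $A$ with $A(x+1)=\sigma A(x)$ such that
\[
W(x)=\sigma^3A'(x)\,e^{-A(x)}\left(1+O(x\sigma^{-x})\right),\qquad x\to+\infty .
\]
Moreover, for large $x$,
\begin{equation}
\zeta\asymp q\asymp\sigma^x,\qquad 0\le q'\le Cq .
\label{qsharp}
\end{equation}
\end{Theorem}

Thus $A(x)=a(x)\sigma^x$ with $a$ of period one. At each fixed time the pulse decays as $\exp(-\mathrm{const}\,\sigma^n)$, as predicted in \cite{ABJNO}. The refined formula proposed there corresponds to constant $a$. We do not know whether $a$ is constant.

We use an elementary fact three times. Let $F$ be continuous on a half-line, and suppose that
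\[
R(x)=F(x)-F(x-1)-F(x-2)
\]
is $O(x)$, $O(1)$ or $O(\sigma^{-x})$. Then $F_\infty(x)=\lim_n\sigma^{-n}F(x+n)$ exists locally uniformly, and
\begin{equation}
F-F_\infty=O(x),\quad O(1)\quad\text{or}\quad O(x\sigma^{-x}),
\label{fib}
\end{equation}
respectively. To see this, put $F_+(x)=F(x)+\sigma^{-1}F(x-1)$ and $F_-(x)=F(x)-\sigma F(x-1)$. These satisfy
\[
F_+(x)=\sigma F_+(x-1)+R(x),\qquad F_-(x)=-\sigma^{-1}F_-(x-1)+R(x).
\]
Sum the first recursion from infinity and the second from the start of the half-line. Since $F$ is a linear combination of $F_+$ and $F_-$, (\ref{fib}) follows.

\subsection{The leading order}

Put $p=-P'/P$, so that $p(y)=q(y-\frac12)+q(y+\frac12)$. Put also
\[
\epsilon(x)=P(x+\tfrac32)/P(x-\tfrac32)\le e^{-3p(x-3/2)} .
\]
The equation $-W'(x)=P(x-\frac32)-P(x+\frac32)$ becomes
\begin{equation}
\zeta(x)-\zeta(x-1)-\zeta(x-2)=\log q(x)-\log(1-\epsilon(x)).
\label{logeq}
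\end{equation}
By (\ref{qcrude}) the right hand side is $O(x)$. Hence $\zeta=A+O(x)$, where $A=\zeta_\infty$ is convex and $A(x+1)=\sigma A(x)$. Lemma \ref{lem:decay} gives $A\ge c\sigma^x$. Since
\[
\zeta(x)-\zeta(x-1)\le q(x)\le\zeta(x+1)-\zeta(x),
\]
we get $\zeta\asymp q\asymp\sigma^x$. Consequently $\epsilon$ and $\epsilon'$ are $O(\exp(-c\sigma^x))$.

\subsection{The prefactor}

Let $\langle\cdot\rangle$ be the average over $y\in[x-\frac32,x+\frac32]$ with density $P(y)/W(x)$. Differentiating (\ref{fix}) once and twice gives
\begin{equation}
q(x)=\langle p\rangle,\qquad q'(x)=\langle p'\rangle-\langle p^2\rangle+\langle p\rangle^2\le\langle p'\rangle .
\label{avg}
\end{equation}
We first need a crude bound on $q'$. For $x\ge\frac32$ we have $W''(x)\ge-(pP)(x+\frac32)$ and $W(x)\ge3P(x+\frac32)$. So $q'=q^2-W''/W=O(\sigma^{2x})$.

For large $x$, the weight of the range $y>x-1$ in the average is at most
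\[
12P(x-1)/P(x-\tfrac54)=O(\exp(-c\sigma^x)).
\]
On the remaining range, $y\pm\frac12$ lies in $[x-2,x-\frac12]$. Therefore (\ref{avg}) gives
\[
\frac{q'}q(x)\le\sup_{[x-2,\,x-1/2]}\frac{q'}q+O(\sigma^{-x}).
\]
The errors are summable over steps of length $\frac12$. Hence $q'/q$ is bounded, and (\ref{qsharp}) is proved.

Differentiating (\ref{logeq}) now yields $q(x)-q(x-1)-q(x-2)=O(1)$. So $\sigma^{-n}q(x+n)$ converges locally uniformly. It follows that $A\in C^1$ and $q=A'+O(1)$, whence $\log q=\log A'+O(\sigma^{-x})$.

Finally let $F=\zeta-A+\log(\sigma^3A')$. From (\ref{logeq}) and $A'(x+1)=\sigma A'(x)$,
\[
F(x)-F(x-1)-F(x-2)=\log(q/A')-\log(1-\epsilon)=O(\sigma^{-x}).
\]
Since $F=O(x)$, we have $F_\infty=0$. Then (\ref{fib}) gives $F=O(x\sigma^{-x})$, which proves Theorem \ref{thm:tail}.

\section{Conservation laws}
\label{sec:laws}

Soliton lattices such as those of Toda and Volterra have infinitely many local conservation laws. We now find all such laws for (\ref{lat}).

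A {\em local conservation law} is an identity $D_t\rho_n=j_n-j_{n+1}$, where $D_t=\sum_kf_k\partial_k$ and $\partial_k=\partial/\partial w_k$. The functions $\rho_n$ and $j_n$ depend on the $w_k$ with $|k-n|\le R$, for some fixed $R$. We require them to be smooth only for positive $w_k$, so logarithmic densities are allowed. They may depend on $n$ in any way. The conserved quantity $\sum\rho_n$ is determined, up to a constant, by its gradient $G_k=\sum_n\partial_k\rho_n$.

\begin{Theorem}
\label{thm:laws}
Every local conservation law of (\ref{lat}) has $G_k=\alpha_k+\beta_kw_k$, with constants satisfying $\alpha_{k+3}=\alpha_k$ and $\beta_{k+2}=\beta_k$. The five quantities (\ref{five}) therefore span all local conserved quantities.
\end{Theorem}

We examine the terms of longest range first, as is usual in the symmetry approach \cite{Yam}. The Jacobian $J_{nk}=\partial_kf_n$ has the non-zero entries
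\[
J_{n,n+2}=-w_{n+1},\quad J_{n,n+1}=-w_{n+2},\quad J_{n,n-1}=w_{n-2},\quad J_{n,n-2}=w_{n-1}.
\]
Let $H_{nk}=\partial_nG_k$, a symmetric band matrix. Differentiate the conservation law twice and sum over the sites. The currents cancel, and we obtain
\begin{equation}
(D_tH+HJ+J^TH)_{nk}+\sum_lG_l\,\partial_n\partial_kf_l=0 .
\label{hess}
\end{equation}
The last sum vanishes unless $|n-k|=1$. For $k=n+1$ it equals $G_{n+2}-G_{n-1}$.

Suppose that $H\ne0$. Let $\ell\ge0$ be the largest integer for which the entries $d_n=H_{n,n+\ell}$ are not all identically zero. The entry $(n,n+\ell+2)$ of (\ref{hess}) reads
\begin{equation}
w_{n+1}d_{n+2}=w_{n+\ell+1}d_n .
\label{top}
\end{equation}

{\em Odd $\ell$.} Iterating (\ref{top}) gives
\[
d_{n+2N}\prod_{i=0}^{N-1}w_{n+2i+1}=d_n\prod_{i=0}^{N-1}w_{n+2i+\ell+1}.
\]
The two products contain sites of opposite parity. For large $N$, a variable in the middle of the left product occurs nowhere else in this identity. This forces $d_n=0$ for all $n$, so odd $\ell$ is impossible.

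{\em Even $\ell$.} Write $d_n=\gamma_nw_{n+1}w_{n+3}\cdots w_{n+\ell-1}$, with an empty product if $\ell=0$. Then (\ref{top}) says that $\gamma_{n+2}=\gamma_n$. Distant $\gamma_n$ depend on disjoint sets of variables, so the $\gamma_n$ are constants.

Suppose that $\ell\ge2$, and let $e_n=H_{n,n+\ell-1}$. The entry $(n,n+\ell+1)$ of (\ref{hess}) is
\begin{equation}
w_{n+1}e_{n+2}-w_{n+\ell}\,e_n=w_{n+\ell+2}\,d_n-w_{n-1}d_{n+1}.
\label{second}
\end{equation}
Fix $k$, set $w_k=y$, and set all other variables equal to $1$. We use (\ref{second}) only for $n-k$ odd. Then $d_{n+1}=\gamma_k$, and $d_n$ is affine in $y$. Also, $e_n$ does not depend on $y$ when $|n-k|$ is large.

\begin{itemize}
\item For $n\le k-3$ we get $e_{n+2}-e_n=d_n-\gamma_k$. Hence $e_{k-1}$ is affine in $y$.
\item For $n\ge k+3$ the difference $e_{n+2}-e_n$ is constant, while $e_{k+3}-e_{k+1}=\gamma_{k+1}-\gamma_ky$. Hence $e_{k+1}=\gamma_ky+\mathrm{const}$.
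\item For $n=k-1$ we get $ye_{k+1}-e_{k-1}=\gamma_{k-1}y-\gamma_k$.
\end{itemize}

The coefficient of $y^2$ in the last relation gives $\gamma_k=0$. Since $k$ was arbitrary, this contradicts the choice of $\ell$.

Thus $H$ is a constant diagonal matrix of period two, possibly zero, and $G_k=\alpha_k+\beta_kw_k$. After subtracting the quadratic invariants in (\ref{five}) we have $H=0$. The entry $(n,n+1)$ of (\ref{hess}) then gives $\alpha_{n+2}=\alpha_{n-1}$. This proves Theorem \ref{thm:laws}.

\section{Collisions of pulses}
\label{sec:coll}

Theorem \ref{thm:laws} does not by itself exclude elastic collisions. After a scaling and a shift of time, any two pulses with different speeds can be written as
\[
u_n=W(x),\qquad s_n=(1-\kappa)W(x-L),\qquad x=n-\theta-t,\quad L=-\kappa t ,
\]
with $0<\kappa<1$ and $\theta\in\mathbb R$. For $t<0$ the slow pulse $s$ is a distance $L$ ahead of the fast pulse $u$.

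We call a solution $w$ {\em incoming} if $\|w-u-s\|_\infty$ tends to zero faster than every exponential as $t\to-\infty$. We call it {\em $\delta$-elastic} if, for all $t$,
\[
w_n(t)=\sum_{j=1,2}v_j(t)\,W(n-X_j(t))+r_n(t),
\]
where
\begin{enumerate}
\item[(a)] $\frac12\le v_j\le2$, $\ X_j(t)-X_j(t')\ge\frac12(t-t')$ for $t\ge t'$, and $\|r(t)\|_\infty\le\delta$;
\item[(b)] $\|r(t)\|_{\ell^2}\to0$ as $t\to+\infty$.
\end{enumerate}
In words, the field always resembles two advancing pulses, and nothing else remains at the end. Arbitrary delays and changes of the final amplitudes are allowed within these bounds.

\begin{Theorem}
\label{thm:coll}
There are $\delta,\kappa_0>0$ such that, for all $0<\kappa<\kappa_0$ and all $\theta$, there is exactly one incoming solution, and it is not $\delta$-elastic.
\end{Theorem}

The strategy is adapted from the work of Martel and Merle on the quartic KdV equation \cite{MM}. An elastic collision would leave a very thin tail behind the pulses, and we show that the interaction produces a thicker one. Here the interaction is detected by an exponentially growing solution of the adjoint linearised equation.

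We write $h=W(0)$ and $J[a]$ for the Jacobian of $f$ at $a$, so that $\|J[a]b\|_\infty\le4\|a\|_\infty\|b\|_\infty$. All constants are independent of $\kappa$ and $\theta$. The parameters $\lambda$, $\beta$, $\delta$ and $\kappa_0$ are chosen in this order.

\subsection{An adjoint solution}

The sequence $\psi_n(t)=z^{-x-t}\phi(x)$ solves $\dot\psi=-J[u]^T\psi$ if
\begin{align}
\phi'(x)={}&W(x+1)\left[z^{-2}\phi(x+2)-z\,\phi(x-1)\right]\nonumber\\
&+W(x-1)\left[z^{-1}\phi(x+1)-z^2\phi(x-2)\right].
\label{adj}
\end{align}
Let $\mathcal A_z\phi(x)$ be minus the integral of the right hand side over $[x,\infty)$. Since $W$ is integrable, $\mathcal A_z$ is a compact operator on the bounded continuous functions. It is analytic in $z\ne0$.

Take $z=e^{-b}$ with $b>4h$, and suppose that $\phi=\mathcal A_z\phi$. Then $\phi$ decays faster than every exponential at $+\infty$. So $\Psi=e^{bx}\phi$ is bounded, and (\ref{adj}) gives $|\Psi'-b\Psi|\le4h\|\Psi\|_\infty$. Integrating from $+\infty$ yields $\|\Psi\|_\infty\le(4h/b)\|\Psi\|_\infty$, so $\phi=0$.

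Thus $1-\mathcal A_z$ is invertible for one value of $z$. By the analytic Fredholm theorem \cite[Thm.~VI.14]{RS}, it is invertible for all $z\neq0$ outside a discrete set. We fix such a value $z=e^\lambda$ with $\lambda\ge16h+8$, and put $\phi=(1-\mathcal A_z)^{-1}1$. This is a real, bounded solution of (\ref{adj}) with $\phi(+\infty)=1$. Hence there is an $x_1$ such that
\begin{equation}
\psi_{n+2}-\psi_{n-1}\le-z^{-x-t}\qquad\text{for }x\ge x_1 .
\label{sign}
\end{equation}

\subsection{The incoming solution}

The size of the interaction is measured by
\[
m(t)=W(\xi)^2,\qquad \xi=\tfrac12(L-1).
\]
Its growth rate $\mu=\dot m/m=\kappa q(\xi)$ decreases with time. Define $t_*<T$ by $\mu(t_*)=\lambda$ and $\mu(T)=\lambda/2$. The function $M(t)=z^{-t}m(t)$ is then largest at $t_*$.

We collect some consequences of (\ref{qsharp}) for small $\kappa$. On the time interval where $\lambda/2\le\mu\le2\lambda$ we have $\sigma^\xi\asymp1/\kappa$, so this interval has length $O(1/\kappa)$. Before it, $\dot M/M\ge\lambda$. Since $q'\le Cq$, the part where $\mu\le3\lambda/4$ has length at least $c/\kappa$. With $\nu=\lambda/\log\sigma>2$, it follows that
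\begin{gather}
\int_{-\infty}^TM\,dt\le\frac C\kappa M(t_*),\qquad M(T)\le e^{-c_1/\kappa}M(t_*),\label{M}\\
e^{-C_1/\kappa}\le m(T)\le e^{-c/\kappa},\qquad z^{-\xi(t_*)}\asymp z^{-\xi(T)}\asymp\kappa^\nu .\label{m}
\end{gather}
We now fix $\beta=2\lambda\max(1,C_1/c_1)$.

The correction $\eta=w-u-s$ satisfies
\begin{equation}
\dot\eta=J[u+s]\eta+f(\eta)+F,\qquad F_n=B_{n-2}-B_{n+1},
\label{eta}
\end{equation}
where $B_n=u_ns_{n+1}+s_nu_{n+1}>0$. Log-concavity gives
\[
B_n\le W(x)W(L-1-x)+W(x+1)W(L-x)\le2m .
\]
For $t\le T$ we have $\mu\ge8h+4$, and therefore $\int_{-\infty}^tm\le m(t)/(8h+4)$. If $\|\eta\|_\infty\le m<1$, the right hand side of (\ref{eta}) is bounded by $(8h+4)m$, and its Lipschitz constant is at most $8h+4m$. Integration from $-\infty$ is thus a contraction in the norm $\sup_{t\le T}\|\eta\|_\infty/m$. We obtain an incoming solution with
\begin{equation}
\|\eta(t)\|_\infty\le m(t),\qquad t\le T .
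\label{etabound}
\end{equation}

Since $\|F\|_{\ell^2}\le Cm^{1/2}$ and $\lambda>8h+2$, the iterates also stay bounded in the norm $\sup_{t\le T}e^{-\lambda t}\|\eta\|_{\ell^2}$. So $w(T)\in\ell^2$, and conservation of energy extends $w$ to all times. The difference of two incoming solutions decays faster than every exponential, so it vanishes by Gronwall's inequality.

\subsection{The tail left by an elastic collision}

Suppose that $w$ is $\delta$-elastic, with $\delta=\min\big(\frac14W(\frac12),\frac1{32}e^{-4\beta}\big)$. We claim that
\begin{equation}
|w_n(t)|\le Ce^{\beta x},\qquad t\le T .
\label{nowake}
\end{equation}

Fix $t_0\le T$. By (a), $w_n(t_0)\ge\frac14W(\frac12)$ at the site nearest to $X_j(t_0)$. By (\ref{etabound}), $w_n(t_0)\le2W(x)+m(T)$ when $x\le0$. Hence $X_j(t_0)\ge\theta+t_0-C$ for small $\kappa$. Using (a) again, we find a constant $R$ such that, for $t\ge t_0$,
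\[
|w_n(t)|\le2\delta\qquad\text{when}\quad n\le X(t):=\theta+t_0-R+\tfrac12(t-t_0).
\]

For $d\ge0$ put
\[
\omega(y)=\frac1{1+e^{2\beta y}},\qquad Y(t)=X(t_0)-d+\tfrac14(t-t_0),\qquad \mathcal E=\sum_n\omega_nw_n^2 ,
\]
where $\omega_n=\omega(n-Y)$ and $\omega'_n=\omega'(n-Y)$. By (\ref{flux}),
\[
\dot{\mathcal E}=\frac14\sum_n|\omega_n'|\,w_n^2+2\sum_n\Pi_n(\omega_{n+1}-\omega_{n-1}).
\]
For $n\le X$ we have
\[
|\Pi_n|\le\delta(w_{n-1}^2+w_{n+1}^2),\qquad |\omega_{n+1}-\omega_{n-1}|\le2e^{4\beta}|\omega'_{n\pm1}| .
\]
These sites contribute at most $8\delta e^{4\beta}\sum|\omega'_n|w_n^2$, which the first term absorbs. The sites $n>X$ contribute $O(e^{-2\beta(X-Y)})$, because $w$ is bounded. Thus
\[
\dot{\mathcal E}\ge-Ce^{-2\beta d}e^{-\beta(t-t_0)/2}.
\]
By (a) and (b), $\mathcal E\to0$ as $t\to+\infty$. Therefore $\mathcal E(t_0)\le Ce^{-2\beta d}$. Choosing $d$ so that $Y(t_0)=n$ proves (\ref{nowake}) for $x\le-R$. For $x>-R$ it follows from the boundedness of $w$.

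The pulses $u$ and $s$ also obey (\ref{nowake}), so $|\eta_n|\le\min(m,Ce^{\beta x})$. Splitting the sum where $e^{\beta x}=m$, we obtain
\begin{equation}
\sum_nz^{-x}|\eta_n|\le Cm^{1-\lambda/\beta},\qquad t\le T .
\label{interp}
\end{equation}

\subsection{The contradiction}

Let $I(t)=\sum_n\psi_n\eta_n$. The bounds just proved allow us to differentiate this sum and to shift its indices. By (\ref{interp}), $I(-\infty)=0$. By (\ref{M}), (\ref{m}) and the choice of $\beta$,
\begin{equation}
|I(T)|\le CM(T)\,m(T)^{-\lambda/\beta}\le Ce^{-c_1/(2\kappa)}M(t_*).
\label{IT}
\end{equation}
The term $J[u]\eta$ in (\ref{eta}) is cancelled by $\dot\psi$, leaving
\[
\dot I=\sum_nB_n(\psi_{n+2}-\psi_{n-1})+\sum_n\psi_n(J[s]\eta)_n+\sum_n\psi_nf_n(\eta).
\]
We estimate everything except the part $x\ge x_1$ of the first sum.

\begin{itemize}
\item The second sum is $O(Mz^{-L})$, by (\ref{etabound}) and the decay of $W$. By (\ref{m}), $z^{-L}\le C\kappa^{2\nu}$ for $t\le T$.
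\item The third sum is $O(Mm^{1/2})$, by (\ref{etabound}) and (\ref{interp}).
\item The sites $x<x_1$ in the first sum contribute $O(z^{-t}W(2\xi-x_1))$. This is $O(Mm)$, since $\zeta(2\xi-x_1)\ge4\zeta(\xi)$ for large $\xi$.
\end{itemize}

Integrating up to time $T$, and using (\ref{sign}), (\ref{M}), (\ref{m}) and (\ref{IT}), we get
\begin{equation}
\int_{-\infty}^T\sum_{x\ge x_1}z^{-x-t}B_n\,dt\le C\left(\kappa^{2\nu-1}+\kappa^{-1}e^{-c/\kappa}\right)M(t_*).
\label{upper}
\end{equation}

Every term on the left is positive, so one site suffices for a lower bound. We have
\[
x-\xi=n-\theta+\tfrac12-(1-\tfrac\kappa2)\,t .
\]
Hence there are a site $n$ and a time $t_1\in[t_*-2,t_*]$ with $x=\xi$. For small $\kappa$ this site has $x\ge x_1$, and $B_n(t_1)\ge(1-\kappa)m(t_1)$.

Near $\xi(t_*)$ we have $q=O(1/\kappa)$. Therefore $B_n(t)\ge cm(t_1)$ throughout $[t_1-\kappa,t_1]$, and also $M(t_1)\ge cM(t_*)$. The left hand side of (\ref{upper}) is thus at least
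\[
c\,\kappa\,z^{-\xi(t_*)}M(t_*)\ge c\,\kappa^{\nu+1}M(t_*).
\]
Since $\nu>2$, this contradicts (\ref{upper}) for small $\kappa$. Theorem \ref{thm:coll} is proved.

\section{Conclusions}

For the real zero-spacing GOY lattice we have established the following.
\begin{enumerate}
\item The non-negative pulses form a single family $vW(n-x_0-vt)$, with an even, analytic and strictly log-concave profile.
\item The tail is $\sigma^3A'e^{-A}$ to leading order, where $A(x+1)=\sigma A(x)$.
\item The only local conserved quantities are the energy, the helicity and three linear sums.
\item Two pulses of nearly equal speed do not collide elastically.
\end{enumerate}
The first two results prove and sharpen the numerical and heuristic findings of \cite{ABJNO}. The last two answer the question of integrability raised there in the negative, both for local conservation laws and for soliton collisions. The proof of the fourth locates the effect at an interaction strength $m(t_*)\le e^{-c/\kappa}$, which suggests why it is easy to miss in a simulation.

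Several questions remain. We have not classified sign-changing or complex pulses, or non-local conserved quantities. Theorem \ref{thm:coll} covers only nearly equal speeds. We have also not proved that the pulse is stable. The theorem therefore shows that either (a) or (b) fails, without deciding which. We expect (a) to hold, so that the collision leaves a small permanent wake.

\end{document}
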